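\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{\LARGE The exact order of distortion of embeddings of Laakso
graphs into diamond graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ostrovska and Ostrovskii proved that the least distortion with which
the Laakso graph $L_n$ embeds into a diamond graph tends to infinity
with $n$. We show that this distortion is of order exactly $2^n$, the
square root of the diameter of $L_n$. The constants are absolute, and
the diamonds may have any finite or infinite branching. The lower
bound follows from a compression estimate which is sharp at every
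scale and which also excludes coarse embeddings. In addition, we find
the optimal H\"older exponents for embeddings of the Laakso space into
the infinite diamond.
\end{abstract}

{\small\noindent{\bf Keywords.} coarse embedding, diamond graphs,
distortion, H\"older map, Laakso graphs}\medskip

{\small\noindent{\bf 2020 Mathematics Subject Classification.}
Primary: 46B85; Secondary: 05C12, 30L05, 51F30.}

\section{Introduction}

Diamond graphs and Laakso graphs can often replace each other as test
spaces for embedding problems. Both embed poorly into Hilbert space
\cite{LP01,NR03}, and both characterize superreflexivity \cite{JS09}.
Nevertheless, neither family embeds into the other with bounded
distortion. In one direction the obstruction is the doubling property
of Laakso graphs. The other direction is a theorem of Ostrovska and
Ostrovskii \cite{OO17}. The purpose of this paper is to find the sharp
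quantitative form of that theorem.

We first recall the two constructions. Diamonds appear in
\cite{GNRS04}; for higher branching we follow the notation of
\cite{LNOO18}. Laakso graphs are due to Lang and Plaut \cite{LP01},
who built on \cite{Laa00}.

\begin{definition}
Let $k\in\{2,3,\dots,\infty\}$. The graph $D_{0,k}$ is a single edge,
whose vertices are called the {\it bottom} and the {\it top}. To get
the {\it diamond} $D_{m+1,k}$ of {\it branching} $k$, substitute $k$
internally disjoint paths of length $2$ for every edge of $D_{m,k}$.
We write $D_m=D_{m,2}$.
\end{definition}

\begin{definition}
The graph $L_0$ is a single edge, and $L_1$ is a $4$-cycle with a
pendant edge at each of two opposite vertices. To get the {\it Laakso
graph} $L_{n+1}$, substitute a copy of $L_1$ for every edge of $L_n$,
attaching it by its two vertices of degree $1$.
\end{definition}

Vertex sets carry the shortest path metric $d$, with edges of length
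$1$. Thus $D_{m,k}$ has diameter $2^m$ and $L_n$ has diameter $4^n$.
If all these graphs are rescaled to have diameter $1$, each of the
sequences becomes an increasing chain of metric spaces. The unions are
the {\it infinite diamond} $D_{\omega,k}$ and the {\it Laakso space}
$L_\omega$.

\begin{definition}
(i) We denote by $c_{(D,k)}(L_n)$ the infimum of those $K\ge1$ for
which there exist $m\in\mathbb N$, $s>0$, and $f:V(L_n)\to V(D_{m,k})$
such that
\[
s\,d(x,y)\le d(fx,fy)\le Ks\,d(x,y)\qquad\text{for all }x,y\in V(L_n).
\]

(ii) The {\it compression} and the {\it expansion} of a map $f$
between metric spaces are the functions
\[
\rho_f(r)=\inf_{d(x,y)\ge r}d(fx,fy),\qquad
\Omega_f(r)=\sup_{d(x,y)\le r}d(fx,fy).
\]
The map is {\it noncontracting} if $d(fx,fy)\ge d(x,y)$ for all $x,y$.
\end{definition}

The main theorem of \cite{OO17} says that
$\sup_n c_{(D,2)}(L_n)=\infty$. No rate is stated there, although the
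parameters in the proof correspond to a lower bound of order
$4^{n/13}$. We know of no better estimate in the literature. The
parallel problem for binary trees of depth $n$ was studied by Leung,
Nelson, Ostrovska, and Ostrovskii \cite{LNOO18}. They obtained an
upper bound of order $n$, and lower bounds of order $n/\log n$ for
finite $k$ and $\sqrt n$ for $k=\infty$. Their upper bound comes from
mapping all vertices into a star. For $L_n$ this gives distortion
$4^n$. Our main result closes the gap between $4^{n/13}$ and $4^n$.

\begin{theorem}\label{T:main}
Let $n\ge1$ and $2\le k\le\infty$. Then
\begin{equation}\label{E:main}
\frac1{128}\cdot 2^n\le c_{(D,k)}(L_n)\le\frac52\cdot2^n.
\end{equation}
Moreover, for every $m$, every $\lambda$-Lipschitz map
$f:V(L_n)\to V(D_{m,k})$, and every integer $1\le r\le4^n$,
\begin{equation}\label{E:compr}
\rho_f(r)\le\lambda\left(1+2^{12}\,\frac{r^2}{4^n}\right).
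\end{equation}
\end{theorem}

In Section \ref{S:Conseq} we show that \eqref{E:compr} is sharp for
each $r$, up to an absolute factor, and that it excludes coarse
embeddings of the family $\{L_n\}$ into diamonds. We also prove that
the best possible exponents in a two-sided H\"older estimate for a map
$L_\omega\to D_{\omega,k}$ are $1/2$ and $3/2$.

Three ingredients of our proof come from \cite{OO17}: the description
of cycles in diamonds, the observation that disjointness forces some
cycles to shrink by a factor of $8$ per generation, and the pattern of
the Laakso-type graph $M_1\subset D_3$. The main new ingredient of the
lower bound is an obstruction in the opposite direction: some pieces
of the Laakso graph shrink by a factor of only $2$ per generation. The
two rates differ by a factor of $4^j$ after $j$ generations. A map of
distortion $4^t$ is subject to these obstructions in all but about $t$
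of the $n$ generations, and the balance $4^t=4^{n-t}$ gives $2^n$. All
auxiliary results are proved below. For general background on metric
embeddings, see \cite{Ost13}.

\section{Proof of the main result}

Paths and cycles are assumed to have no repeated vertices. A {\it
dyadic interval} is a closed interval $[a2^l,(a+1)2^l]$ with
$a,l\in\mathbb Z$. We write $|I|$ for the length of an interval $I$.
Let $D=D_{m,k}$, and let $h(v)$ be the distance from a vertex $v$ to
the bottom of $D$.

\begin{definition}
A {\it subdiamond} of {\it height} $H(S)=2^l$ is a subgraph $S$ of $D$
which has evolved from one edge of $D_{m-l,k}$. The two vertices of
that edge are the {\it poles} of $S$. We let $I(S)$ be the closed
interval whose endpoints are the values of $h$ at the poles.
\end{definition}

The following facts are immediate from the construction. The interval
$I(S)$ is dyadic and has length $H(S)$. If a vertex $v$ of $S$ is not
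a pole, then $h(v)$ is interior to $I(S)$, and all edges of $D$ at $v$
belong to $S$. The subgraph $S$ is isometric and has diameter $H(S)$.
If $H(S)>1$, then $S$ is the union of $k$ {\it branches} which meet
only at the poles. Each branch consists of two subdiamonds of height
$H(S)/2$ with one common vertex.

Part (b) of the next lemma is, for $k=2$, the description of cycles
given in \cite{OO17}.

\begin{lemma}\label{L:cycles}
{\rm (a)} The function $h$ is strictly monotone along each path which
lies in a subdiamond and joins its poles.

{\rm (b)} Each cycle $C$ in $D$ lies in a subdiamond $S(C)$ both of
whose poles are on $C$. In particular,
$I(S(C))=[\min_Ch,\max_Ch]$.
\end{lemma}

\begin{proof}
(a) If the subdiamond is not an edge, the path lies in one branch. It
is therefore the concatenation of two pole-to-pole paths in
subdiamonds of half the height, and induction applies.

(b) Let $S$ be a minimal subdiamond containing $C$. It is a union of
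subdiamonds $S'$ of half its height, glued at their poles like the
edges of $D_{1,k}$. No $S'$ contains $C$. So the edges of $C$ in $S'$,
if there are any, form a path between the poles of $S'$. Replacing
each such path by an edge, we get a cycle in $D_{1,k}$. Every cycle in
$D_{1,k}$ contains the top and the bottom.
\end{proof}

We need names for the corresponding parts of a Laakso graph.

\begin{definition}
(i) A {\it cell of order} $i$ in $L_j$ is a subgraph which has evolved
from one edge of $L_{j-i}$. It is an isometric copy of $L_i$, attached
to the rest of $L_j$ only at the two vertices of that edge, called its
{\it ends}.

(ii) A cell of order $i\ge1$ is the union of six cells of order $i-1$,
its {\it children}. The two children containing its ends are its {\it
tails}. The union of the other four is a {\it bead of order} $i$. The
two vertices which the bead shares with the tails are the {\it poles}
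of the bead; they are at distance $2\cdot4^{i-1}$. The bead has two
{\it sides}, each formed by two children leading from pole to pole.
\end{definition}

\begin{definition}
A {\it topological copy} $\phi$ of $L_j$ in $D$ consists of an
injection $\phi:V(L_j)\to V(D)$ and, for each edge $vw$, a path from
$\phi v$ to $\phi w$. The inner vertices of each path must lie on none
of the other paths. For a subgraph $A$, the union of the paths
assigned to its edges is denoted by $\phi(A)$.

A bead $B$ is {\it aligned} if $\phi(B)$ lies in a subdiamond whose
poles are the images of the poles of $B$.
\end{definition}

We prove the lower bound by first studying topological copies, with no
metric assumptions. In Lemmas \ref{L:criterion}--\ref{L:rates}, $\phi$
is an arbitrary topological copy of $L_j$ in $D$, and $j\ge2$.

\begin{lemma}\label{L:criterion}
Let $B$ be a bead with poles $p,q$, and let $C\subset B$ be a cycle
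through $p$ and $q$. Let $P$ be a path in $L_j$ from $p$ to $q$ with
no other vertices in $B$. If $\phi(P)$ is not contained in
$S=S(\phi(C))$, then $B$ is aligned.
\end{lemma}

\begin{proof}
The path $\phi(P)$ begins and ends in $S$ and has an edge outside $S$.
So it leaves $S$ through one pole and returns through the other. Both
poles also lie on $\phi(C)$, which meets $\phi(P)$ only in $\phi p$
and $\phi q$. Hence $\phi p$ and $\phi q$ are the poles of $S$.

The image of either side of $B$ stays connected when $\phi p$ and
$\phi q$ are deleted. What remains still contains a vertex of
$\phi(C)\subset S$, because $C$ passes through both sides. Since $S$
is attached to the rest of $D$ only at its poles, the image of each
side lies in $S$.
\end{proof}

\begin{lemma}\label{L:aligned}
{\rm (a)} Some bead of order $j-1$ is aligned.

{\rm (b)} Every bead contained in an aligned bead is aligned.
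\end{lemma}

\begin{proof}
(a) Let $B$ be the bead of order $j$, and let $B_1,B_2$ be the two
beads of order $j-1$ on one of its sides. They have no common vertex.
For $a=1,2$, choose a cycle $C_a\subset B_a$ through the poles of
$B_a$, and put $S_a=S(\phi(C_a))$. We may assume that
$H(S_1)\le H(S_2)$.

Suppose that $\phi(C_2)\subset S_1$. By Lemma \ref{L:cycles}(b),
$I(S_2)\subset I(S_1)$, so these intervals coincide. Then $\phi(C_2)$
contains the poles of $S_1$. This is impossible, since they lie on
$\phi(C_1)$.

Thus one of the two arcs of $C_2$ between the poles of $B_2$ has an
image which is not contained in $S_1$. Going around through the other
side of $B$, extend this arc to a path which joins the poles of $B_1$
and has no other vertices in $B_1$. By Lemma \ref{L:criterion}, $B_1$
is aligned.

(b) Let $B$ be aligned, with corresponding subdiamond $S$, and let
$B'\subsetneq B$ be a bead. Choose a cycle $C'\subset B'$ through the
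poles of $B'$, and put $S'=S(\phi(C'))$. Since $B'$ contains no pole
of $B$, the cycle $\phi(C')$ lies in $S$ and avoids its poles. So
$I(S')$ is in the interior of $I(S)$, and the poles of $S$ are not in
$S'$.

Take a shortest path between the poles of $B$ which passes through
both poles of $B'$. Delete its part between the poles of $B'$, and add
a pole-to-pole path along the other side of $B$. The resulting path
joins the poles of $B'$, has no other vertices in $B'$, and contains
the poles of $B$. Its image is not contained in $S'$, so Lemma
\ref{L:criterion} applies.
\end{proof}

The next lemma exhibits the two rates mentioned in the introduction.
The proof of the second inequality in \eqref{E:rates} is a version of
the factor $8$ argument of \cite{OO17}.

\begin{lemma}\label{L:rates}
There are vertices $p,q,x,y,z,w$ of $L_j$ with
\[
d(p,q)=2\cdot4^{j-2},\qquad d(x,y)=1,\qquad d(z,w)=2,
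\]
such that, for $H=d(\phi p,\phi q)$,
\begin{equation}\label{E:rates}
d(\phi x,\phi y)\ge2^{1-j}H,\qquad d(\phi z,\phi w)\le8^{2-j}H.
\end{equation}
\end{lemma}

\begin{proof}
Let $B$ be an aligned bead of order $j-1$, with poles $p,q$. For a
cell or a bead $A\subset B$, let $I(A)$ be the closed interval whose
endpoints are the values of $h\circ\phi$ at the ends, or poles, of
$A$. By Lemma \ref{L:cycles}(a), $h\circ\phi$ is strictly monotone
along every path from $p$ to $q$ in $B$. Together with Lemma
\ref{L:aligned}(b), this gives the following properties of the cells
and beads in $B$.
\begin{itemize}
\item All the intervals $I(A)$ have positive length.
\item The interval of a cell of positive order is divided into three
consecutive intervals: those of one tail, of the bead, and of the
other tail.
\item The interval of a bead is divided into two consecutive intervals
by the two cells of either side.
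\item The interval of a bead is dyadic, and its length is the distance
between the images of the poles.
\end{itemize}
By the third property, one of the two halves of the interval of a bead
is contained in the interval of one of its four cells.

We claim that {\it if $Q\subset B$ is a cell of positive order and
$I(Q)$ contains a dyadic interval $J$, then the interval of some child
of $Q$ contains a dyadic interval of length $|J|/2$.} Let $I'$ be the
interval of the bead of $Q$. If $|I'|\ge|J|$, the claim follows from
the preceding remark. Otherwise $|I'|\le|J|/2$. The midpoint of $J$ is
then an integer multiple of $|I'|$, so it is not interior to the
dyadic interval $I'$. Thus $I'$ lies on one side of this midpoint. The
half of $J$ on the other side is contained in the interval of a tail.
This proves the claim.

Since $|I(B)|=H$, the interval of some cell of order $j-2$ in $B$
contains a dyadic interval of length $H/2$. Applying the claim $j-2$
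times, we reach an edge $xy$ with
$|h(\phi x)-h(\phi y)|\ge2^{1-j}H$. As $h$ is $1$-Lipschitz, the first
inequality follows.

Now let $B'\subset B$ be a bead of order $i\ge2$. The two beads of
order $i-1$ on one of its sides have disjoint dyadic intervals, both
in the interior of $I(B')$. A dyadic interval in the interior of
$I(B')$ which is longer than $|I(B')|/8$ must be one of the two middle
quarters, and so contains the midpoint of $I(B')$. Hence at least one
of the two intervals has length at most $|I(B')|/8$. Starting from $B$
and repeating this step $j-2$ times, we reach a bead of order $1$
whose interval has length at most $8^{2-j}H$. Let $z,w$ be its poles.
\end{proof}

Next we pass from maps to topological copies. Let $n=j+t$ and $N=4^t$.
We view $V(L_j)$ as a subset of $V(L_n)$, which multiplies its
distances by $N$. Each edge $e$ of $L_j$ evolves into a cell $Q_e$ of
order $t$ in $L_n$. The following lemma is a quantitative form of two
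known principles. Minors whose parts are far apart survive coarse
embeddings (see \cite{GP23}, and \cite{CDNRV12} for a related notion),
and a minor of maximum degree $3$ is a topological minor.

\begin{lemma}\label{L:copy}
Let $j,t\ge1$, and let $f:V(L_n)\to V(D)$ be a $\lambda$-Lipschitz map
with $\rho_f(N/2)>\lambda$. Then there is a topological copy $\phi$ of
$L_j$ in $D$ such that, for each $v\in V(L_j)$, some $v'\in V(L_n)$
satisfies
\begin{equation}\label{E:close}
d_{L_n}(v,v')\le N/4,\qquad d(\phi v,fv')\le\lambda/2.
\end{equation}
\end{lemma}

\begin{proof}
In each $Q_e$ choose a shortest path between the ends, and cut it into
three parts of lengths $N/4$, $N/2$, $N/4$. Let $A_e$ be the middle
part. For $v\in V(L_j)$, let $A_v$ be the union of the outer parts
which contain $v$. A path can enter or leave a cell only through an
end. Therefore each of the pairs
\begin{equation}\label{E:pairs}
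A_v,A_w\ \ (v\ne w);\qquad A_e,A_{e'}\ \ (e\ne e');\qquad
A_v,A_e\ \ (v\notin e)
\end{equation}
is at distance at least $N/2$ in $L_n$.

For each edge $ab$ of $L_n$ fix a shortest path from $fa$ to $fb$,
possibly a single vertex. If $\alpha$ is a vertex or an edge of $L_j$,
let $X_\alpha$ be the union of these paths over the edges of
$A_\alpha$. The graph $X_\alpha$ is connected, and each of its
vertices is within $\lambda/2$ of $f(V(A_\alpha))$. Since
$\rho_f(N/2)>\lambda$, the two graphs corresponding to any pair in
\eqref{E:pairs} are disjoint.

For $e=vw$, the graph $X_e$ meets both $X_v$ and $X_w$. Let $P_e$ be a
shortest path within $X_e$ from $X_v$ to $X_w$. The paths $P_e$ are
pairwise disjoint, and their inner vertices avoid all $X_u$,
$u\in V(L_j)$. Degrees in $L_j$ are at most $3$, so at most three of
these paths end in a given $X_v$. Take a minimal subtree of $X_v$
containing their endpoints. It has a vertex $\phi v$ such that the
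paths in the tree from $\phi v$ to these endpoints, possibly trivial,
meet only at $\phi v$. Extending each $P_e$ by these paths gives a
topological copy. Finally, $\phi v\in X_v$ implies \eqref{E:close}.
\end{proof}

For the upper bound we use binary diamonds, and we treat the first $j$
and the last $t$ generations of $L_n$ differently. For the first $j$
generations we use the proportions of the graph $M_1$ from
\cite[Section 3]{OO17}.

\begin{lemma}\label{L:psi}
For each $j\ge0$ there are an injection $\psi_j:V(L_j)\to V(D_{3j})$
and subdiamonds $S_e\subset D_{3j}$, $e\in E(L_j)$, such that:
\begin{itemize}
\item[\rm(a)] the poles of $S_{vw}$ are $\psi_jv$ and $\psi_jw$, and
$1\le H(S_{vw})\le4^j$;
\item[\rm(b)] distinct $S_e$ meet only in common poles;
\item[\rm(c)] for each $l\ge0$, the subgraph of $D_{3j+l}$ which
evolves from $\bigcup_eS_e$ is isometric.
\end{itemize}
\end{lemma}

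\begin{proof}
It suffices to obtain (c) for $l=0$. Indeed, if vertices $x,y$ lie in
the subdiamonds which evolve in $l$ steps from two different edges,
then
\[
d(x,y)=\min_{a,b}\bigl(d(x,a)+2^ld_0(a,b)+d(b,y)\bigr).
\]
Here $a$ and $b$ run over the endpoints of the respective edges, and
$d_0$ is the distance before the evolution. The same formula holds
within an evolved subgraph, so isometric subgraphs evolve into
isometric subgraphs.

Let $S$ be a subdiamond of height $H\ge8$. In one of its branches
choose a chain of three subdiamonds, of heights $H/4$, $H/4$, $H/2$,
leading from pole to pole. Let $S^*$ be their union. It is isometric,
because two of its vertices either lie in the same member of the chain
or are joined in $S^*$ by an $h$-monotone path. The middle member
consists of four subdiamonds of height $H/8$. Thus $S^*$ is a union of
six subdiamonds, with heights between $H/8$ and $H/2$, glued like the
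edges of $L_1$.

The case $j=0$ is trivial. To pass from $j$ to $j+1$, let $D_{3j}$
evolve into $D_{3j+3}$, which multiplies heights by $8$. Replace each
evolved $S_e$ by $S_e^*$, and assign its six subdiamonds to the six
edges which replace $e$. This defines an extension $\psi_{j+1}$ of
$\psi_j$ satisfying (a) and (b). Any two vertices of $\bigcup S_e^*$
are joined by a shortest path of $D_{3j+3}$ lying in $\bigcup S_e$.
Cut this path at the poles of the $S_e$. Each piece can be replaced by
an equally long one in the corresponding $S_e^*$. This proves (c).
\end{proof}

The next two lemmas deal with the last $t$ generations. Let $\eta(x)$
be the distance from $x\in V(L_t)$ to a fixed end of $L_t$.

\begin{lemma}\label{L:u}
For each $t\ge0$ there is a noncontracting map
$u_t:V(L_t)\to V(D_{2t})$ with $h\circ u_t=\eta$.
\end{lemma}

\begin{proof}
The case $t=0$ is trivial. For $t\ge1$, choose in each of the two
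branches of $D_{2t}$ a chain of four subdiamonds of height $4^{t-1}$
leading from the bottom to the top. Let $B$ be the bead of order $t$.
The two tails of $L_t$ and the first side of $B$ form a chain of four
cells. Map them into the first chain of subdiamonds by copies of
$u_{t-1}$. These copies agree at common ends. The remaining vertices
are those of the second side of $B$, other than the poles. Map them by
copies of $u_{t-1}$ into the two middle members of the second chain.
Then $h\circ u_t=\eta$.

Let $x,y\in V(L_t)$. If they are mapped by the same copy of $u_{t-1}$,
the induction hypothesis applies. If they lie on a common shortest
path between the ends of $L_t$, then
$d(x,y)=|\eta(x)-\eta(y)|\le d(u_tx,u_ty)$. In the remaining case, $x$
and $y$ lie on different sides of $B$ and are not its poles. Their
images are in different branches of $D_{2t}$, whence
\[
d(u_tx,u_ty)=\min\{\eta(x)+\eta(y),\ 2\cdot4^t-\eta(x)-\eta(y)\}
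\ge d(x,y).\qedhere
\]
\end{proof}

\begin{lemma}\label{L:g}
Let $N=4^t$, and let $S$ be a binary diamond of height $\kappa N$,
where $\kappa\ge1$ is a power of $2$. There is a noncontracting map
$g:V(L_t)\to V(S)$ which sends the ends to the poles and is
$(N+\max\{N,\kappa\})$-Lipschitz.
\end{lemma}

\begin{proof}
Choose a chain $T_1,\dots,T_\kappa$ of subdiamonds of height $N$
leading from the bottom of $S$ to its top. Each is a copy of $D_{2t}$.
Put
\[
i(x)=\max\{1,\lceil\kappa\eta(x)/N\rceil\},
\]
and let $g(x)$ be the copy of $u_t(x)$ in $T_{i(x)}$. The ends of
$L_t$ go to the poles of $S$.

If $i(x)=i(y)$, then $d(gx,gy)\ge d(x,y)$ by Lemma \ref{L:u}. If
$i(x)<i(y)$, then $\eta(x)<\eta(y)$, and
\[
d(gx,gy)\ge h(gy)-h(gx)=(i(y)-i(x))N+\eta(y)-\eta(x)>N\ge d(x,y).
\]
For adjacent $x,y$ we have $|i(x)-i(y)|\le\lceil\kappa/N\rceil$. Each
$T_i$ has diameter $N$, so
$d(gx,gy)\le(1+\lceil\kappa/N\rceil)N=N+\max\{N,\kappa\}$.
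\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
{\it The compression estimate.} Suppose first that $r>4^n/32$. Taking
two vertices at distance exactly $r$, we get
$\rho_f(r)\le\lambda r\le32\lambda r^2/4^n$.

Now let $r\le4^n/32$, and let $t$ be the least positive integer with
$N=4^t\ge2r$. Then $N<8r\le4^{n-1}$, so $j=n-t\ge2$. If
$\rho_f(N/2)\le\lambda$, then \eqref{E:compr} holds because $\rho_f$
is nondecreasing. Otherwise Lemma \ref{L:copy} gives a topological
copy $\phi$ of $L_j$. Take $x,y,z,w$ from Lemma \ref{L:rates}, and the
corresponding vertices $x',y',z',w'$ from \eqref{E:close}. In $L_n$ we
have $d(x',y')\le3N/2$ and $d(z',w')\ge3N/2\ge r$. Hence
\[
d(\phi x,\phi y)\le\lambda\left(\tfrac32N+1\right)\le2\lambda N,
\]
and by \eqref{E:rates},
\[
\rho_f(r)\le\lambda+d(\phi z,\phi w)
\le\lambda+\frac{32}{4^j}\,d(\phi x,\phi y)
\le\lambda\left(1+64\,\frac{N^2}{4^n}\right).
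\]
Since $N<8r$, this proves \eqref{E:compr}.\medskip

{\it The lower bound.} For $n\le7$ there is nothing to prove. Let
$n>7$, and suppose that $s\,d(x,y)\le d(fx,fy)\le Ks\,d(x,y)$ for all
$x,y$. Apply \eqref{E:compr} with $\lambda=Ks$ and $r=2^{n-6}$. We get
$sr\le2Ks$, that is, $K\ge2^{n-7}$.\medskip

{\it The upper bound.} Since $D_m$ is an isometric subgraph of
$D_{m,k}$, we may take $k=2$. Put $t=\lfloor n/2\rfloor$, $j=n-t$, and
$N=4^t$. In $D_{3j+2t}$, the subdiamonds $S_e$ of Lemma \ref{L:psi}
evolve into subdiamonds $\widetilde S_e$ of heights $\kappa_eN$, where
$1\le\kappa_e\le4^j$. Map each cell $Q_e$ of $L_n$ into
$\widetilde S_e$ by Lemma \ref{L:g}, so that each end $v$ goes to
$\psi_jv$. These maps together define $f:V(L_n)\to V(D_{3j+2t})$.
Every edge lies in one of the $Q_e$, so $f$ is Lipschitz with constant
\[
4^t+4^j\le\tfrac52\cdot2^n.
\]

It remains to check that $f$ is noncontracting. As $f$ is injective on
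each $Q_e$, only the ends of $Q_e$ go to the poles of
$\widetilde S_e$. Let $x,y\in V(L_n)$. By Lemma \ref{L:psi}(c), some
shortest path from $fx$ to $fy$ lies in $\bigcup\widetilde S_e$. Cut
it at the points of $\psi_j(V(L_j))$. By Lemma \ref{L:psi}(a),(b), we
obtain vertices $x=x_0,x_1,\dots,x_l=y$ of $L_n$ such that each two
consecutive ones lie in a common $Q_e$, and
\[
d(fx,fy)=\sum_{i=1}^ld(fx_{i-1},fx_i)\ge\sum_{i=1}^ld(x_{i-1},x_i)
\ge d(x,y).\qedhere
\]
\end{proof}

\section{Consequences and discussion}\label{S:Conseq}

Estimate \eqref{E:compr} also strengthens the theorem of \cite{OO17}
qualitatively: bilipschitz embeddings can be replaced by coarse ones.

\begin{corollary}
Let $\rho_1,\rho_2:[0,\infty)\to[0,\infty)$ be nondecreasing, with
$\rho_1(r)\to\infty$ as $r\to\infty$. For all sufficiently large $n$,
no map $f$ from $V(L_n)$ into a diamond of any branching satisfies
\[
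\rho_1(d(x,y))\le d(fx,fy)\le\rho_2(d(x,y))
\qquad\text{for all }x,y.
\]
\end{corollary}

\begin{proof}
Such a map is $\rho_2(1)$-Lipschitz. Fix an integer $r\ge1$ with
$\rho_1(r)>2\rho_2(1)$. If $2^n\ge64r$, then \eqref{E:compr} gives
$\rho_1(r)\le\rho_f(r)\le2\rho_2(1)$, a contradiction.
\end{proof}

Apart from the constant, \eqref{E:compr} cannot be improved at any
scale.

\begin{proposition}
For all integers $n\ge1$ and $1\le r\le4^n$, there are $\lambda>0$ and
a $\lambda$-Lipschitz map $f$ from $V(L_n)$ into a binary diamond with
$\rho_f(r)\ge2^{-9}\lambda(1+r^2/4^n)$.
\end{proposition}

\begin{proof}
If $r\le2^{n+1}$, use a star as in \cite{LNOO18}: map $V(L_n)$
injectively to the neighbors of the bottom of a large diamond. Then
$\rho_f(r)=\lambda=2$, while $1+r^2/4^n\le5$.

If $r>2^{n+1}$, choose $N=4^t$ with $r/16<N\le r/4$, and put $j=n-t$.
For these $j$ and $t$, define $\widetilde S_e\subset D_{3j+2t}$ and
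$\kappa_e$ as in the proof of the upper bound. For each edge $e=vw$ of
$L_j$, fix a path in $\widetilde S_e$ from $\psi_jv$ to $\psi_jw$.
Send $x\in V(Q_e)$ to the vertex of this path at distance
$\kappa_ed(v,x)$ from $\psi_jv$. The resulting map $f$ is
$\lambda$-Lipschitz with $\lambda=4^j$.

Let $x\in V(Q_e)$, $y\in V(Q_{e'})$, and $d(x,y)\ge r>2N$. Then $e$
and $e'$ have no common vertex, so $\widetilde S_e$ and
$\widetilde S_{e'}$ are disjoint. A path between these subdiamonds
passes through a pole of each. These poles are distinct vertices of
$D_{3j}$, so they are at distance at least $N$ in $D_{3j+2t}$. Thus
\[
\frac{\rho_f(r)}\lambda\ge\frac{N}{4^j}=\frac{N^2}{4^n}
\ge2^{-8}\frac{r^2}{4^n}\ge2^{-9}\left(1+\frac{r^2}{4^n}\right).\qedhere
\]
\end{proof}

We turn to the infinite spaces. It was deduced in \cite{OO17} that
there is no bilipschitz embedding $L_\omega\to D_{\omega,2}$. Recall
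that $f$ is a {\it uniform embedding} if $\rho_f(r)>0$ for all $r>0$
and $\Omega_f(r)\to0$ as $r\to0$. Uniform embeddings do exist, and the
two rates in Lemma \ref{L:rates} determine their best possible moduli.

\begin{theorem}\label{T:Holder}
Let $2\le k\le\infty$.

{\rm (a)} For every uniform embedding $f:L_\omega\to D_{\omega,k}$
there are $c_1,c_2>0$ such that
\[
\Omega_f(r)\ge c_1r^{1/2}\quad\text{and}\quad\rho_f(r)\le c_2r^{3/2}
\qquad\text{for }0<r\le1.
\]

{\rm (b)} There is a map $\psi:L_\omega\to D_{\omega,k}$ such that
\[
\tfrac1{64}\,d(x,y)^{3/2}\le d(\psi x,\psi y)\le4\,d(x,y)^{1/2}
\qquad\text{for all }x,y.
\]
\end{theorem}

\begin{proof}
In this proof all graphs are rescaled to have diameter $1$.

(a) Fix $j\ge2$ and put $\delta=4^{-j}$. For $n>j$, the finite set
$f(V(L_n))$ lies in some $D_{m,k}$. The images of adjacent vertices of
$L_n$ are within $\lambda_n=\Omega_f(4^{-n})$ of each other, and
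$\lambda_n\to0$. For large $n$ we have $\lambda_n<\rho_f(\delta/2)$.
Lemma \ref{L:copy}, after rescaling, then gives a topological copy
$\phi$ of $L_j$ and vertices $v'$ with $d(v,v')\le\delta/4$ and
$d(\phi v,fv')\le\lambda_n/2$.

The vertices from Lemma \ref{L:rates} satisfy $d(p,q)=1/8$,
$d(x,y)=\delta$, and $d(z,w)=2\delta$. Hence $d(p',q')\ge1/16$,
$d(x',y')\le3\delta/2$, and $d(z',w')\ge3\delta/2$. It follows that
$\rho_f(1/16)-\lambda_n\le H\le1$, and by \eqref{E:rates},
\[
\Omega_f(3\delta/2)+\lambda_n\ge2^{1-j}\bigl(\rho_f(1/16)-\lambda_n\bigr),
\qquad\rho_f(3\delta/2)-\lambda_n\le8^{2-j}.
\]
Letting $n\to\infty$, we obtain
\[
\Omega_f(3\delta/2)\ge2\rho_f(1/16)\,\delta^{1/2},\qquad
\rho_f(3\delta/2)\le64\,\delta^{3/2}.
\]
This holds for all $\delta=4^{-j}$ with $j\ge2$. Both functions are
nondecreasing and at most $1$ on $(0,1]$, so (a) follows.

(b) We may take $k=2$. The maps $\psi_j$ constructed in Lemma
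\ref{L:psi} extend one another, and so define a map $\psi$ on
$L_\omega$. For $e\in E(L_j)$, it sends the part of $L_\omega$
evolving from $e$ into the part of $D_{\omega,2}$ evolving from $S_e$.
The latter has diameter at most $4^j\cdot8^{-j}=2^{-j}$.

Let $4^{-j-1}<d(x,y)\le4^{-j}$, where $j\ge0$. Take a shortest path
from $x$ to $y$ in some $L_n$, $n\ge j$. At most one of its inner
vertices belongs to $L_j$. So $x$ and $y$ lie in parts evolving from
equal or adjacent edges of $L_j$, and
\[
d(\psi x,\psi y)\le2\cdot2^{-j}\le4\,d(x,y)^{1/2}.
\]
On the other hand, $d(x,y)>2\cdot4^{-j-2}$. So $x$ and $y$ lie in
parts evolving from two edges of $L_{j+2}$ with no common vertex. The
corresponding subdiamonds are disjoint, and their poles are distinct
vertices of $D_{3(j+2)}$. Therefore
\[
d(\psi x,\psi y)\ge8^{-j-2}\ge\tfrac1{64}\,d(x,y)^{3/2}.\qedhere
\]
\end{proof}

\begin{corollary}
Let $\alpha,\beta>0$ and $2\le k\le\infty$. There exist $K\ge1$ and
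$f:L_\omega\to D_{\omega,k}$ with
\[
K^{-1}d(x,y)^\beta\le d(fx,fy)\le K\,d(x,y)^\alpha
\qquad\text{for all }x,y
\]
if and only if $\alpha\le1/2$ and $\beta\ge3/2$. In particular, no
snowflake $(L_\omega,d^\theta)$, $0<\theta\le1$, admits a bilipschitz
embedding into $D_{\omega,k}$.
\end{corollary}

\begin{proof}
Necessity follows from Theorem \ref{T:Holder}(a) by letting $r\to0$.
Sufficiency follows from Theorem \ref{T:Holder}(b), since $d\le1$.
\end{proof}

\end{document}
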